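\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Nodal boundary clusters for the Brezis--Nirenberg problem]
{A short construction of nodal boundary clusters for the
Brezis--Nirenberg problem in dimensions $N\geq 7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, for $N\ge7$ and small $\eps>0$, the problem
\[
-\Delta u=|u|^{\frac4{N-2}}u+\eps u\quad\text{in }\Om,\qquad u=0\quad\text{on }\partial\Om
\]
has sign-changing solutions with any prescribed number of bubbles clustering at a
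boundary point, under the hypotheses of Musso, Rocci and Vaira. Two of the rates in
their statement need correction. We prove the theorem with the corrected rates and
show why the corrections are needed.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns sign-changing solutions of the Brezis--Nirenberg problem
\begin{equation}\label{BN}\tag{BN}
-\Delta u=|u|^{p-1}u+\eps u\quad\text{in }\Om,\qquad u=0\quad\text{on }\partial\Om,
\qquad p=\tfrac{N+2}{N-2},
\end{equation}
as $\eps\to0^+$. Here $\Om\subset\R^N$ is a smooth bounded domain and $N\ge7$.

\medskip
A positive solution exists whenever $\eps$ lies between $0$ and the first Dirichlet
eigenvalue \cite{BN}, and a sign-changing one exists in the same range \cite{CSS}.
For $\eps=0$ existence depends on the domain: there is a positive solution if $\Om$
has nontrivial topology \cite{BC}. As $\eps\to0$, solutions may concentrate in the
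form of the \emph{bubbles}
\[
U_{\delta,\xi}(x)=\alpha_N\Big(\frac{\delta}{\delta^2+|x-\xi|^2}\Big)^{\frac{N-2}2},
\qquad \alpha_N=[N(N-2)]^{\frac{N-2}4},
\]
which solve $-\Delta U=U^p$ in $\R^N$. We refer to \cite{Rey,MP} for positive
solutions of this kind, to \cite{IV,Pre} for sign-changing towers of bubbles, and to
\cite{PRV} for recent nodal configurations in the ball.

\medskip
Sign-changing solutions can also concentrate at the boundary. Vaira \cite{Va}
constructed solutions that look like a positive solution of the problem with
$\eps=0$ minus one bubble approaching $\partial\Om$. Musso, Rocci and Vaira
\cite{MRV} then considered \emph{clusters}, in which $k$ bubbles of comparable height
approach the same boundary point. With $\nu$ the outer unit normal, their hypotheses
are the following.
\begin{itemize}
\item[(H1)] Problem \eqref{BN} with $\eps=0$ has a positive solution $u_0$, and
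$-\Delta-pu_0^{p-1}$ has trivial kernel in $H^1_0(\Om)$.
\item[(H2)] The function $\partial_\nu u_0$ on $\partial\Om$ has a critical point
$\xi_0$ at which its Hessian $A$ is positive definite.
\end{itemize}

Let $n=-\nu$, let $P$ be the orthogonal projection of $D^{1,2}(\R^N)$ onto
$H^1_0(\Om)$, and put
\[
\alpha=\frac{2(N-1)}{N^2-6N+4},\qquad \eta=\eps^{\frac{N-2}{N^2-6N+4}},\qquad
L=\eta^{\frac N{N+2}}.
\]
By (H1), $u_0$ continues to a solution $w_\eps=u_0+O(\eps)$ of \eqref{BN}; see
\eqref{w}. We prove the following.

\begin{thm}\label{main}
Let $N\ge7$ and $k\in\mathbb N$, and assume \textup{(H1)} and \textup{(H2)}. There are
$\bar\eps,C>0$ such that, for every $\eps\in(0,\bar\eps)$, problem \eqref{BN} has a
sign-changing solution
\[
u_\eps=w_\eps-\sum_{i=1}^kPU_{\delta_i,\xi_i}+\phi_\eps,\qquad
\|\phi_\eps\|_{H^1_0(\Om)}\le C\eta^{\frac{N+4}2},
\]
where $\delta_i=\eps^\alpha d_i$, $\xi_i=y_i+\eta t_i\,n(y_i)$, $y_i\in\partial\Om$, and
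\[
|d_i-d_0|+|t_i-t_0|\le C\eta,\qquad |y_i-\xi_0|\le CL,\qquad
|y_i-y_j|\ge L/C\quad(i\ne j).
\]
The constants $d_0,t_0>0$ depend only on $N$ and $\partial_\nu u_0(\xi_0)$.
\end{thm}

The hypotheses, the dimensions, the number of bubbles, their heights and their
distance from the boundary are those of \cite[Theorems 1.1 and 2.1]{MRV}. (We quote
the arXiv version throughout.) In two respects Theorem \ref{main} is \emph{not} the
statement printed there, and that statement cannot be proved as it stands.

\smallskip
\emph{The background.} In \cite{MRV} the background is $u_0$, and the remainder is
claimed to be $O(\eps^{\hat\theta/2+\sigma})$ for small $\sigma>0$, where
$\hat\theta=\frac{N^3-8N+8}{N(N^2-6N+4)}$. Since
$\eps^{\hat\theta/2}=\eta^{\frac N2+\frac{N-2}N}$, our bound on $\phi_\eps$ is stronger.
For $N\ge11$ we have $\hat\theta<2$, so $w_\eps-u_0$ can be absorbed in the remainder
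and we recover the printed estimate. For $7\le N\le10$ we have $\hat\theta>2$, and the
printed estimate is false by part (i) below.

\smallskip
\emph{The width of the cluster.} Theorem 1.1 of \cite{MRV} asserts that
$|\xi_i-\xi_0|\le C\eta$. Theorem 2.1 of \cite{MRV}, from which it is deduced, asserts
that $|\xi_i-\xi_j|\ge c\,\eta^{(N-2)/N}$. For $k\ge2$ these contradict each other, and
our scale lies strictly between them: $\eta\ll L\ll\eta^{(N-2)/N}$.

\begin{prop}\label{sharp}
Assume \textup{(H1)} and \textup{(H2)}. Along a sequence $\eps\to0$, let
$u_\eps=u_0-\sum_{i=1}^kPU_{\delta_i,\xi_i}+\phi_\eps$ solve \eqref{BN}, with
$0<\delta_i\le C\eps^\alpha$, $\xi_i\to\xi_0$ and $\phi_\eps\to0$ in $H^1_0(\Om)$.
\begin{itemize}
\item[(i)] We have $\liminf\|\phi_\eps\|_{H^1_0(\Om)}/\eps>0$.
\item[(ii)] Suppose also that $k\ge2$ and that $\delta_i/\eps^\alpha$,
$\dist(\xi_i,\partial\Om)/\eta$, $\eta/\dist(\xi_i,\partial\Om)$ and
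$|\xi_i-\xi_j|/\eta$ $(i\ne j)$ stay away from zero. Then
\[
\max_i|\xi_i-\xi_0|/\eta\to\infty\qquad\text{and}\qquad
\min_{i\ne j}|\xi_i-\xi_j|=O(L).
\]
\end{itemize}
\end{prop}

Part (ii) rules out the configurations of \cite[Theorem 2.1]{MRV} for every $k\ge2$.
It also rules out those of \cite[Theorem 1.1]{MRV} unless one of the listed ratios
degenerates, a case that does not arise in the construction of \cite{MRV} and that we
do not examine. The discrepancy comes from the interaction between two bubbles, which
is taken in \cite{MRV} to be proportional to $|\xi_i-\xi_j|^{2-N}$. The bubbles are much
closer to $\partial\Om$ than to each other, so the regular part of the Green function
cancels this term. What remains is a dipole interaction of order
$\eta^2|\xi_i-\xi_j|^{-N}$.

\medskip
As in \cite{Va,MRV}, from which the ansatz and the scales $\eps^\alpha$ and $\eta$ are
taken, we use a Lyapunov--Schmidt reduction. Three things shorten the argument.
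First, we never expand the energy. We compute only its gradient, by one application of
Green's formula, and all errors have the same size $\eta^{N+2}$. Second, the curvature
of $\partial\Om$ is disposed of by the maximum principle. Third, in suitable variables
the energy of one bubble is strictly convex. It then suffices to know the direction of
the gradient on the boundary of a fixed set, and no two-scale expansion of the
parameters is needed.

The reduction in Section \ref{sec:red} is the classical one of \cite{Rey,BLR,MP}.
Correcting the background is also a known device; compare \cite{PV}. The reflection
estimate in Lemma \ref{green}(a) is due to Ackermann, Clapp and Pistoia
\cite[Lemma A.1]{ACP}. Lemma \ref{green}(b) is a variant of the Hadamard formula for the
Robin function (see \cite{BF}), and Lemma \ref{saddle} is an instance of the retract
principle of Wa\.zewski \cite{Wa}. We prove all of these. Apart from textbook results,
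we quote only the nondegeneracy of the bubble \cite{Rey,BE}:
\begin{equation}\label{nondeg}
\begin{gathered}
\text{the solutions in $D^{1,2}(\R^N)$ of $-\Delta v=pU_{\delta,\xi}^{p-1}v$ are the}\\
\text{linear combinations of $\partial_\delta U_{\delta,\xi},\
\partial_{\xi_1}U_{\delta,\xi},\dots,\partial_{\xi_N}U_{\delta,\xi}$.}
\end{gathered}
\end{equation}
Theorem \ref{main} is proved in Sections \ref{sec:set}--\ref{sec:en}. Section
\ref{sec:sharp}, which is not needed for it, proves Proposition \ref{sharp}.

\section{The setting}\label{sec:set}

We write $\la u,v\ra=\int\nabla u\cdot\nabla v$ and $\|u\|^2=\la u,u\ra$. The norm of
$L^s(S)$ is $|\cdot|_{s,S}$, with $S$ omitted if $S=\Om$, and $2^*=\frac{2N}{N-2}$,
$2_*=\frac{2N}{N+2}$. Let $f(s)=|s|^{p-1}s$. Since $1<p<2$,
\begin{equation}\label{f}
\begin{gathered}
|f'(s+h)-f'(s)|\lesssim|h|^{p-1},\\
|f(s+h)-f(s)-f'(s)h|\lesssim\min\{|h|^p,\ |s|^{p-2}h^2\}.
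\end{gathered}
\end{equation}
The solutions of \eqref{BN} are the critical points of the $C^2$ functional
\[
J(u)=\frac12\|u\|^2-\frac1{p+1}\int_\Om|u|^{p+1}-\frac\eps2\int_\Om u^2 .
\]
We regard $J'(u)$ as an element of $H^1_0(\Om)$ and $J''(u)$ as a self-adjoint operator.
The Green function is normalized as $G(x,\xi)=|x-\xi|^{2-N}-H(x,\xi)$, so that
$-\Delta G(\cdot,\xi)$ is the Dirac mass at $\xi$ times $c_N=(N-2)|\mathbb S^{N-1}|$.

By elliptic regularity $u_0\in C^3(\overline\Om)$. For $s>N$, the map
$(\eps,w)\mapsto\Delta w+f(w)+\eps w$ is $C^1$ from $\R\times(W^{2,s}\cap H^1_0)$ to $L^s$.
By (H1) its derivative in $w$ is invertible at $(0,u_0)$. The implicit function theorem
gives a solution $w=w_\eps$ of \eqref{BN} with
\begin{equation}\label{w}
\|w-u_0\|_{C^1(\overline\Om)}\lesssim\eps .
\end{equation}

Our approximate solution is
\[
W=w-\sum_{i=1}^kPU_i,\qquad U_i=U_{\delta_i,\xi_i},\qquad
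\lambda_i:=\alpha_N\delta_i^{\frac{N-2}2}=\eta^{N-1}\ell_i .
\]
Fix $\kappa\in(0,1)$. The parameters $(\ell_i,\xi_i)\in\R\times\Om$ are called
\emph{admissible} if
\[
\kappa<\ell_i<\kappa^{-1},\qquad
\kappa\eta<\dist(\xi_i,\partial\Om)<\kappa^{-1}\eta,\qquad
|\xi_i-\xi_j|>\kappa\eta\quad(i\ne j).
\]
All estimates are uniform over admissible parameters for small $\eps$, with constants
that may depend on $\kappa$. Since $\eps=\eta^{N-4-\frac4{N-2}}$ and
$\eps^\alpha=\eta^{2+\frac2{N-2}}$, we have
\begin{equation}\label{scales}
\eps\le\eta^2,\qquad \eta^3\lesssim\delta_i\lesssim\eta^2,\qquad
\eps\delta_i^2=\eta^N(\ell_i/\alpha_N)^{\frac4{N-2}} .
\end{equation}

Let $D_i$ denote any of the derivatives $\partial/\partial\ell_i$ and
$\eta\,\partial/\partial\xi_{i,l}$, $1\le l\le N$. Put $B_i=B(\xi_i,\kappa\eta/4)$,
$r_i=|x-\xi_i|$ and $\Gamma_i=\lambda_ir_i^{2-N}$. The formula for $U_i$ and
\eqref{scales} give
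\begin{align}
&U_i\gtrsim\eta,\quad U_i^{p-1}\lesssim\eta^4r_i^{-4},\quad
|D_iU_i|\lesssim\min\{\eta^{-2}U_i,\ \eta^Nr_i^{1-N}\}&&\text{in }B_i,\label{in}\\
&|D_iU_i|\lesssim U_i\le\Gamma_i\lesssim\eta,\quad |U_i-\Gamma_i|\lesssim\eta^3
&&\text{outside }B_i.\label{out}
\end{align}
The function $U_i-PU_i$ is harmonic in $\Om$ and equals $U_i$ on $\partial\Om$. By
\eqref{out} and the maximum principle, $0\le PU_i\le U_i$ and
\begin{equation}\label{proj}
|D_i(U_i-PU_i)|\lesssim U_i-PU_i\lesssim\eta,\qquad
U_i-PU_i=\lambda_iH(\cdot,\xi_i)+O(\eta^3)\qquad\text{in }\Om .
\end{equation}
Integrating these bounds, and using $N>6$ and $|U_i|_{2_*,\R^N}\lesssim\delta_i^2$, we get
\begin{gather}
|U_i|_{2_*,\R^N\setminus B_i}+|\eta U_i^{p-1}|_{2_*,B_i}+|\eta|_{2_*,B_i}
+\eps|U_i|_{2_*}\lesssim\eta^{\frac{N+4}2},\label{n1}\\
|U_i|_{2^*,\R^N\setminus B_i}+|D_iPU_i-\mathbf 1_{B_i}D_iU_i|_{2^*}
\lesssim\eta^{\frac N2}.\label{n2}
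\end{gather}

Finally, near $\xi_i$ we write $W=-U_i+h_i$ and compare $h_i$ with
\[
g_i=u_0+\lambda_iH(\cdot,\xi_i)-\sum_{j\ne i}\lambda_jG(\cdot,\xi_j).
\]
In $B(\xi_i,\kappa\eta/2)$ we have $|w|+u_0\lesssim\eta$ and $|w-u_0|\lesssim\eps\eta$.
So \eqref{out} and \eqref{proj} show that $h_i$, $\Delta h_i$ and $\Delta g_i$ are
$O(\eta)$ there, and that $h_i-g_i=O(\eta^3)$. By the interior gradient estimate,
\begin{equation}\label{h}
|h_i|+\eta|\nabla h_i|+|\Delta h_i|\lesssim\eta,\qquad
|h_i-g_i|+\eta|\nabla(h_i-g_i)|\lesssim\eta^3\qquad\text{in }\overline B_i .
\end{equation}

\section{The finite dimensional reduction}\label{sec:red}

For $\mu=(i,l)$, let $\partial_\mu=\delta_i\,\partial/\partial\delta_i$ if $l=0$ and
$\partial_\mu=\delta_i\,\partial/\partial\xi_{i,l}$ if $1\le l\le N$. Put
$Z_\mu=\partial_\mu U_i$. Let $K$ be the span of the functions $PZ_\mu$, and let $\Pi$ be
the orthogonal projection of $H^1_0(\Om)$ onto $K^\perp$.

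By scaling, $\|\partial_\mu PZ_{\mu'}\|\lesssim1$. Since $\delta_i=o(\eta)$, the domains
$(\Om-\xi_i)/\delta_i$ exhaust $\R^N$, so $Z_\mu-PZ_\mu\to0$ in $D^{1,2}(\R^N)$. Also
$|\xi_i-\xi_j|/\delta_i\to\infty$ for $j\neq i$. Hence the Gram matrix of the $PZ_\mu$
tends to a fixed positive diagonal matrix.

\begin{lem}\label{lin}
For small $\eps$, the operator $\Pi J''(W):K^\perp\to K^\perp$ has a uniformly bounded
inverse.
\end{lem}

\begin{proof}
The operator is self-adjoint, so it suffices to exclude a sequence $\eps\to0$ with
$\phi\in K^\perp$, $\|\phi\|=1$ and $\Pi J''(W)\phi\to0$. We have $W=-U_i+O(\eta)$ in
$B_i$ and $W=u_0+O(\eta)$ outside $\bigcup_jB_j$. Thus \eqref{f} gives
\begin{equation}\label{pot}
f'(W)=f'(u_0)+\sum_if'(U_i)+O(\eta^{p-1})\qquad\text{uniformly in }\Om .
\end{equation}
For $\mu=(i,l)$, the function $J''(W)PZ_\mu$ represents the functional with density
$f'(U_i)Z_\mu-f'(W)PZ_\mu-\eps PZ_\mu$. This density tends to zero in $L^{2_*}$. Indeed
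$f'(W)-f'(U_i)\to0$ uniformly in $B_i$, both potentials are bounded in $L^{N/2}$, and
$Z_\mu-PZ_\mu$ and $\mathbf 1_{\Om\setminus B_i}Z_\mu$ tend to zero in $L^{2^*}$. By
symmetry $\la J''(W)\phi,PZ_\mu\ra\to0$, and therefore $J''(W)\phi\to0$.

By \eqref{pot}, any weak limit of $\phi$ lies in the kernel of $-\Delta-f'(u_0)$, so it
is zero by (H1). Likewise, any weak limit of $\delta_i^{(N-2)/2}\phi(\xi_i+\delta_i\,\cdot)$
in $D^{1,2}(\R^N)$ lies in the kernel of $-\Delta-f'(U_{1,0})$. It is also orthogonal to
that kernel, by \eqref{nondeg} and $\la\phi,Z_\mu\ra=\la\phi,PZ_\mu\ra=0$, so it is zero.
As $f'(u_0)$ and $f'(U_{1,0})$ belong to $L^{N/2}$, it follows that
$\int f'(u_0)\phi^2\to0$ and $\int f'(U_i)\phi^2\to0$. Now \eqref{pot} gives
$1=\la J''(W)\phi,\phi\ra+o(1)\to0$, a contradiction.
\end{proof}

\begin{prop}\label{red}
There is $r_0>0$ such that, for small $\eps$ and admissible parameters, exactly one
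$\phi\in K^\perp$ satisfies $\|\phi\|\le r_0$ and $J'(W+\phi)\in K$. It is a $C^1$
function of the parameters, and $\|\phi\|\lesssim\eta^{\frac{N+4}2}$. The function
$u=W+\phi$ solves \eqref{BN} if and only if the parameters form a critical point of
$\tilde J:=J(W+\phi)$. Moreover,
\begin{equation}\label{DJ}
D_i\tilde J=-\la J'(u),D_iPU_i\ra+O(\eta^{N+2}).
\end{equation}
\end{prop}

\begin{proof}
The error of the approximate solution is
\[
E:=-\Delta W-f(W)-\eps W=f(w)-f(W)-\sum_jU_j^p+\eps\sum_jPU_j .
\]
Outside $\bigcup_jB_j$ the functions $w$, $W$ and $U_j$ are bounded, so
$|E|\lesssim\sum_jU_j$. In $B_i$ we have $-f(W)=f(U_i-h_i)$, so
$|E|\lesssim\eta U_i^{p-1}+\eps U_i+\eta$. By \eqref{n1},
\begin{equation}\label{err}
\|J'(W)\|\lesssim|E|_{2_*}\lesssim\eta^{\frac{N+4}2}.
\end{equation}
By \eqref{f}, $\|J''(W+\phi)-J''(W)\|\lesssim\|\phi\|^{p-1}$. Hence, for a small fixed
$r_0$, the map
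\[
\phi\mapsto\phi-\big(\Pi J''(W)|_{K^\perp}\big)^{-1}\Pi J'(W+\phi)
\]
is $\frac12$-Lipschitz on the ball of radius $r_0$ in $K^\perp$. It moves the origin by
$O(\eta^{(N+4)/2})$. This gives existence, uniqueness and the bound on $\phi$, and also
$\|J'(u)\|\lesssim\eta^{(N+4)/2}$. The $C^1$ dependence follows from the implicit function
theorem, applied to the system
\[
J'(W+\phi)=\sum_\mu c_\mu PZ_\mu,\qquad \la\phi,PZ_\mu\ra=0
\]
in the unknowns $(\phi,c)$. Differentiating the orthogonality relations, we find
\[
\partial_\mu\tilde J=-\la J'(u),PZ_\mu\ra-\sum_{\mu'}c_{\mu'}\la\phi,\partial_\mu PZ_{\mu'}\ra
=-\la J'(u),PZ_\mu\ra+O(\|J'(u)\|\,\|\phi\|).
\]
Since $J'(u)\in K$, we have $\max_\mu|\la J'(u),PZ_\mu\ra|\gtrsim\|J'(u)\|$. So
$\nabla\tilde J=0$ if and only if $J'(u)=0$. Finally, each $D_i$ is some $\partial_\mu$
times a factor $O(\eta/\delta_i)=O(\eta^{-2})$, which gives \eqref{DJ}.
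\end{proof}

\section{The reduced energy}\label{sec:en}

We compare $F:=\tilde J/(c_N\eta^N)$ with the explicit function
\[
M=\eta^{-N}\Big[\sum_i\Big(\lambda_iu_0(\xi_i)+\frac12\lambda_i^2H(\xi_i,\xi_i)\Big)
-\sum_{i<j}\lambda_i\lambda_jG(\xi_i,\xi_j)\Big]-b\sum_i\ell_i^{\frac4{N-2}},
\]
where $b=(2c_N)^{-1}\alpha_N^{-4/(N-2)}\int_{\R^N}U_{1,0}^2$.

\begin{prop}\label{grad}
For admissible parameters, $D_iF=D_iM+O(\eta^2)$.
\end{prop}

\begin{proof}
Let $\mathcal R=-\Delta W-f(u)-\eps u=E-(f(u)-f(W))-\eps\phi$. By \eqref{err} and the
bound on $\phi$, $|\mathcal R|_{2_*}\lesssim\eta^{(N+4)/2}$. Since $\phi$ is orthogonal to
$D_iPU_i$, \eqref{DJ} and \eqref{n2} give
\[
D_i\tilde J=-\int_\Om\mathcal R\,D_iPU_i+O(\eta^{N+2})
=-\int_{B_i}\mathcal R\,D_iU_i+O(\eta^{N+2}).
\]
In $B_i$ we have $-f(u)=f(U_i-h_i-\phi)$ and $U_i^{p-2}h_i^2\lesssim\eta^p$. So by
\eqref{f},
\[
\mathcal R=-f'(U_i)h_i+\eps U_i-f'(U_i)\phi+O\big(\eta+\eps|\phi|+U_i^{p-2}\phi^2\big).
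\]
By \eqref{in} and \eqref{n1}, the last term contributes at most a constant times
\[
\eta^{N+1}\int_{B_i}r_i^{1-N}+\eta^{-2}\big(\eps|U_i|_{2_*}\|\phi\|+\|\phi\|^2\big)
\lesssim\eta^{N+2}.
\]
Next, $\int_\Om f'(U_i)\phi\,D_iU_i=\la\phi,D_iPU_i\ra=0$. The integral of this term over
$B_i$ is thus minus its integral over $\Om\setminus B_i$, which is
$O(\eta^{N/2}\|\phi\|)=O(\eta^{N+2})$ by \eqref{out} and \eqref{n2}. Similarly
$\int_{\R^N\setminus B_i}U_i|D_iU_i|\lesssim\eta^{N+2}$. Therefore
\begin{equation}\label{two}
D_i\tilde J=\int_{B_i}h_i\,D_i(U_i^p)-\frac\eps2D_i\int_{\R^N}U_i^2+O(\eta^{N+2}),
\end{equation}
and $\frac\eps2\int_{\R^N}U_i^2=c_N\eta^Nb\,\ell_i^{4/(N-2)}$ by \eqref{scales}.

For the rest of the proof, the ball $B_i$ and the functions $h_i$, $g_i$ are held fixed
when $D_i$ is applied. The distribution $-\Delta(U_i-\Gamma_i)$ is $U_i^p$ minus a mass
$c_N\lambda_i$ at $\xi_i$. With $S=D_i(U_i-\Gamma_i)$, Green's formula gives
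\[
\int_{B_i}h_i\,D_i(U_i^p)-c_ND_i\big(\lambda_ih_i(\xi_i)\big)
=-\int_{B_i}S\,\Delta h_i+\int_{\partial B_i}(S\,\partial_rh_i-h_i\,\partial_rS).
\]
We have $|S|\lesssim\eta^Nr_i^{1-N}$ in $B_i$. Since
$U_i-\Gamma_i=\Gamma_i[(1+\delta_i^2/r_i^2)^{(2-N)/2}-1]$, we also have
$|S|+\eta|\nabla S|\lesssim\eta^3$ on $\partial B_i$. By \eqref{h} the right-hand side is
$O(\eta^{N+2})$, and
\[
D_i(\lambda_ih_i(\xi_i))=D_i(\lambda_ig_i(\xi_i))+O(\eta^{N+2}).
\]
By the symmetry of $G$ and $H$, the quantity $D_i(\lambda_ig_i(\xi_i))$ is the derivative
of the square bracket in $M$. Inserting this in \eqref{two} completes the proof.
\end{proof}

To use this we need the behaviour of $G$ near the boundary. We write points near
$\partial\Om$ as $\xi=y+\rho\,n(y)$ with $y\in\partial\Om$, and use $(y,\rho)$ as
coordinates. Put $\bar\xi=y-\rho\,n(y)$ and $R(\xi)=H(\xi,\xi)$.

\begin{lem}\label{green}
The following hold as $\rho\to0$.
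\begin{itemize}
\item[(a)] $H(x,\xi)=|x-\bar\xi|^{2-N}(1+O(\rho))$ uniformly for $x\in\Om$, and
\[
R=(2\rho)^{2-N}+O(\rho^{3-N}),\qquad
\partial_\rho R=\partial_\rho(2\rho)^{2-N}+O(\rho^{2-N}).
\]
\item[(b)] $\nabla_yR=O(\rho^{3-N})$.
\item[(c)] Let $\xi'=y'+\rho'n(y')$, with $r=|y-y'|\to0$ and $(\rho+\rho')/r\to0$. Then
\begin{gather*}
G(\xi,\xi')+\rho\,|\partial_\rho G(\xi,\xi')|\lesssim\rho\rho'r^{-N},\\
\nabla_yG(\xi,\xi')=2(N-2)\rho\rho'\big(\nabla_y|y-y'|^{-N}+o(r^{-N-1})\big).
\end{gather*}
\end{itemize}
\end{lem}

\begin{proof}
(a) For $x\in\partial\Om$ we have $|x-y|\le2|x-\bar\xi|$ and
\[
|x-\bar\xi|^2-|x-\xi|^2=4\rho\,(x-y)\cdot n(y)=O(\rho|x-y|^2).
\]
So the first claim holds on $\partial\Om$. It extends to $\Om$ by the maximum principle,
because $H(\cdot,\xi)$ and $|\cdot-\bar\xi|^{2-N}$ are harmonic there. The other two claims
follow from it, from $\nabla R(\xi)=2\nabla_xH(x,\xi)|_{x=\xi}$, and from the gradient
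estimate for harmonic functions in $B(\xi,\rho/2)$.

(b) Let $e$ be a unit tangent vector at $y$, and put $n=n(y)$ and $e'=dn_y(e)$. The
vector field
\[
X(x)=e+((x-y)\cdot n)\,e'-((x-y)\cdot e')\,n
\]
generates rigid motions. Since $X(\xi)=e+\rho e'$, the derivative to be estimated is
$X(\xi)\cdot\nabla R(\xi)$. The function $x\mapsto X(x)\cdot n(x)$ on $\partial\Om$
vanishes at $y$. Its derivative at $y$ in a tangent direction $\tilde e$ is
$e\cdot dn_y(\tilde e)-\tilde e\cdot dn_y(e)=0$. Hence $X(x)\cdot n(x)=O(|x-y|^2)$.

Rigid motions preserve $|x-\xi|$ and commute with $\Delta$. So
\[
v(x):=\big(X(x)\cdot\nabla_x+X(\xi)\cdot\nabla_\xi\big)H(x,\xi)
=-\big(X(x)\cdot\nabla_x+X(\xi)\cdot\nabla_\xi\big)G(x,\xi)
\]
is harmonic in $\Om$. For $x\in\partial\Om$ we have $\nabla_\xi G=0$, while $\nabla_xG$ is
normal to $\partial\Om$. It is $O(|x-\xi|^{1-N})$, by $0\le G\le|x-\xi|^{2-N}$ and the
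boundary gradient estimate. Thus $|v|\lesssim|x-y|^2|x-\xi|^{1-N}\lesssim\rho^{3-N}$ on
$\partial\Om$. The maximum principle gives the same bound for
$v(\xi)=X(\xi)\cdot\nabla R(\xi)$.

(c) Choose coordinates with $y'=0$ and $n(y')=e_N$, and put
$g(z)=r^{N-1}G(rz,\xi')/\rho'$. By (a),
\[
G(x,\xi')=|x-\rho'e_N|^{2-N}-|x+\rho'e_N|^{2-N}+O(\rho'r^{2-N})
\qquad\text{for }r/4\le|x|\le4r .
\]
So $g-g_0\to0$ uniformly on $(\Om/r)\cap\{\frac14\le|z|\le4\}$, where
$g_0(z)=2(N-2)z_N|z|^{-N}$. The function $g$ is harmonic there and vanishes on
$\partial\Om/r$, which converges smoothly to $\{z_N=0\}$. By Schauder estimates $g$ is
bounded in $C^3$ up to the boundary for $\frac12\le|z|\le2$. Hence $g-g_0\to0$ in $C^2$ on
that set. Now
\[
G(\xi,\xi')=\rho\rho'r^{-N}\int_0^1n(y)\cdot\nabla g\Big(\frac{y+s\rho\,n(y)}r\Big)\,ds,
\qquad
\partial_\rho G(\xi,\xi')=\rho'r^{-N}\,n(y)\cdot\nabla g(\xi/r).
\]
This gives the first estimate. For the second, differentiate the integral in $y$ with
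the scale $r$ fixed. Then use $n(y)\to e_N$ and $\partial_{z_N}g_0=2(N-2)|z|^{-N}$ on
$\{z_N=0\}$.
\end{proof}

Let $a=-\partial_\nu u_0$ on $\partial\Om$ and $a_0=a(\xi_0)$, which is positive by Hopf's
lemma. We describe the $i$-th bubble by $y_i\in\partial\Om$ and $q_i=(\ell_i,m_i)$, where
\[
\xi_i=y_i+\eta t_i\,n(y_i),\qquad m_i=\ell_it_i .
\]
In these variables the energy of a single bubble at $\xi_0$ is
\[
\psi(\ell,m)=a_0m+2^{1-N}\ell^Nm^{2-N}-b\,\ell^{\frac4{N-2}},\qquad \ell,m>0 .
\]
The Hessian of $\ell^Nm^{2-N}$ has positive diagonal entries and determinant
$N(N-2)(\ell/m)^{2N-2}$, and $-\ell^{4/(N-2)}$ is convex. So \emph{$D^2\psi$ is positive
definite everywhere}. With $t=m/\ell$, the equation $\nabla\psi=0$ reads
\[
(N-2)\,\ell=a_0(2t)^{N-1},\qquad Na_0\,t\,\ell^{\frac{N-6}{N-2}}=4b .
\]
It has exactly one solution $(\ell_0,t_0)$. We put $q_0=(\ell_0,\ell_0t_0)$ and define
$d_0$ by $\alpha_Nd_0^{(N-2)/2}=\ell_0$.

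\begin{prop}\label{exp}
Consider admissible parameters with $y_i\to\xi_0$ and $r/\eta\to\infty$, where
$r=\min_{i\ne j}|y_i-y_j|$ \textup{(}$r=\infty$ if $k=1$\textup{)}. Then
\begin{align}
\nabla_{q_i}F&=\nabla\psi(q_i)+O\big(\eta+|y_i-\xi_0|^2+\eta^Nr^{-N}\big),\label{dq}\\
\nabla_{y_i}F&=m_i\nabla a(y_i)-2(N-2)\eta^N\sum_{j\ne i}m_im_j\nabla_{y_i}|y_i-y_j|^{-N}
+O(\eta)+o(\eta^Nr^{-N-1}).\label{dy}
\end{align}
\end{prop}

\begin{proof}
By Proposition \ref{grad}, replacing $F$ by $M$ costs $O(\eta^2)$ in \eqref{dq} and
$O(\eta)$ in \eqref{dy}. We have
\[
M=\sum_i\Big(\frac{\ell_iu_0(\xi_i)}\eta+\frac{\eta^{N-2}}2\ell_i^2R(\xi_i)
-b\,\ell_i^{\frac4{N-2}}\Big)-\eta^{N-2}\sum_{i<j}\ell_i\ell_jG(\xi_i,\xi_j).
\]
Taylor's formula gives $u_0(y+\rho n(y))=\rho\,a(y)+\rho^2\omega(y,\rho)$ with
$\omega\in C^1$. Together with Lemma \ref{green}(a),(b), this shows that the $i$-th term of
the first sum is $\psi(q_i)+m_i(a(y_i)-a_0)$, up to an error whose gradient in $(q_i,y_i)$
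is $O(\eta)$. Here $a(y_i)-a_0=O(|y_i-\xi_0|^2)$ by (H2). Lemma \ref{green}(c) handles the
second sum.
\end{proof}

\begin{lem}\label{saddle}
Let $Q$ be a closed ball with centre $q^0$, and let $T$ be the closure of a nonempty
smooth bounded open set, both in Euclidean spaces. Let $F(q,\tau)$ be $C^1$ near
$Q\times T$. Suppose that $\nabla_qF$ points strictly out of $Q$ on $\partial Q\times T$,
and that $\nabla_\tau F$ points strictly into $T$ on $Q\times\partial T$. Then $F$ has a
critical point in $Q\times T$.
\end{lem}

\begin{proof}
Suppose not. After a $C^1$-small perturbation we may assume that $F$ is smooth. The flow
of $-\nabla F$ cannot leave $Q\times T$ through $\partial Q\times T$. It decreases $F$ at a
rate bounded below, so every orbit reaches $Q\times\partial T$ in finite time. It crosses
this set transversally, so the exit point depends continuously on the initial point.
Send $\tau\in T$ to the second component of the exit point of the orbit starting at
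$(q^0,\tau)$. This is a retraction of $T$ onto $\partial T$, and no such retraction exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\chi$ be the local inverse of the orthogonal projection of $\partial\Om$ onto its
tangent plane at $\xi_0$, identified with $\R^{N-1}$ so that $\chi(0)=\xi_0$. Put
$y_i=\chi(L\tau_i)$. The scale $L$ is chosen so that $\eta^NL^{-N}=L^2$, and it satisfies
$L^2\le\eta=o(L)$. Also $\nabla a(y_i)=-LA\tau_i+o(L)$. Proposition \ref{exp} therefore
gives
\begin{equation}\label{final}
\nabla_{q_i}F=\nabla\psi(q_i)+O(\eta),\qquad
L^{-2}\nabla_\tau F=\nabla_\tau\Phi(q,\tau)+o(1),
\end{equation}
where
\[
\Phi(q,\tau)=-\frac12\sum_im_i\,A\tau_i\cdot\tau_i
-2(N-2)\sum_{i<j}\frac{m_im_j}{|\tau_i-\tau_j|^N}.
\]
This holds uniformly for $q=(q_1,\dots,q_k)$ in compact subsets of $(0,\infty)^{2k}$ and
$\tau=(\tau_1,\dots,\tau_k)$ in compact sets of $k$-tuples of distinct points.

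Let $q^0=(q_0,\dots,q_0)$. As $A$ is positive definite, $\Phi(q^0,\tau)\to-\infty$ when
$|\tau|\to\infty$ or two of the $\tau_i$ collide. By Sard's theorem we can pick a regular
value $c<\max\Phi(q^0,\cdot)$. The set $T=\{\tau:\Phi(q^0,\tau)\ge c\}$ is compact with
smooth boundary, and $\nabla_\tau\Phi(q^0,\cdot)$ points strictly into it along
$\partial T$. The same is then true of $\nabla_\tau\Phi(q,\cdot)$ for $q$ in a small closed
ball $Q$ centred at $q^0$. Fix $\kappa$ so that all points of $Q\times T$ give admissible
parameters for small $\eps$. By the convexity of $\psi$,
\begin{equation}\label{conv}
\sum_i\nabla\psi(q_i)\cdot(q_i-q_0)\gtrsim|q-q^0|^2\qquad\text{on }Q .
\end{equation}

By \eqref{final} and \eqref{conv}, Lemma \ref{saddle} applies for small $\eps$. It gives a
critical point $(q,\tau)\in Q\times T$ of $F$, and Proposition \ref{red} turns this into a
solution $u_\eps=W+\phi$ with $\|\phi\|\lesssim\eta^{(N+4)/2}$. At the critical point,
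\eqref{final} and \eqref{conv} give $|q-q^0|\lesssim\eta$, which is the estimate for $d_i$
and $t_i$. The estimates for $y_i$ follow from $\tau\in T$. Finally, $u_\eps$ converges
weakly to $u_0>0$, while $\delta_1^{(N-2)/2}u_\eps(\xi_1+\delta_1\,\cdot)$ converges weakly
to $-U_{1,0}<0$. So $u_\eps$ changes sign.
\end{proof}

\section{The two corrections}\label{sec:sharp}

\begin{proof}[Proof of Proposition \ref{sharp}]
(i) Fix $\zeta\in C_c^\infty(\Om)$ with $\zeta\ge0$, $\zeta\not\equiv0$, and put
$v=u_\eps-u_0$. On $\supp\zeta$ we have $0\le PU_i\le U_i\lesssim\eta^{N-1}=o(\eps)$.
Subtracting the equations for $u_\eps$ and $u_0$ gives
\[
\eps\int_\Om u_\eps\zeta=-\int_\Om v\,\Delta\zeta-\int_\Om\big(f(u_0+v)-f(u_0)\big)\zeta
=O\big(|v|_{2^*,\supp\zeta}\big)=O(\|\phi_\eps\|)+o(\eps).
\]
Since $\int u_\eps\zeta\to\int u_0\zeta>0$, the claim follows.

(ii) We first adjust the parameters, as in \cite{BC}. Minimize $\|u_\eps-W\|$ over all
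$(\delta_i',\xi_i')$ with $|\delta_i'-\delta_i|+|\xi_i'-\xi_i|\le\delta_i/2$. These
parameters are admissible for some $\kappa$, and the minimum tends to zero. Rescaling by
$\delta_i$ about $\xi_i$ and passing to weak limits shows that a minimizer satisfies
$|\delta_i'-\delta_i|+|\xi_i'-\xi_i|=o(\delta_i)$. It is thus an interior minimizer, and
$u_\eps-W\in K^\perp$ there. By Proposition \ref{red}, it is a critical point of $F$. Since
$\delta_i=o(\eta)$, it suffices to prove (ii) for the new parameters, and we drop the
primes.

Suppose that $r=\min_{i\ne j}|y_i-y_j|$ satisfies $r/L\to\infty$ along a subsequence. Then
(H2) and \eqref{dy} give, for every $i$,
\[
|y_i-\xi_0|\lesssim|\nabla a(y_i)|\lesssim\eta+L^{N+2}r^{-N-1}=o(r).
\]
This contradicts $r\le2\max_i|y_i-\xi_0|$. Hence $\min_{i\ne j}|\xi_i-\xi_j|=O(L)$.

Suppose next that $\max_i|\xi_i-\xi_0|=O(\eta)$ along a subsequence. Take $n(\xi_0)=e_N$.
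We may assume that the points $(\xi_i-\xi_0)/\eta$ converge to distinct points
$z_i=(z_i',t_i)$ with $t_i>0$, and that the $\ell_i$ converge to positive limits, again
called $\ell_i$. Put $\bar z_i=(z_i',-t_i)$. Proposition \ref{grad} gives
$\nabla g_i(\xi_i)\to0$. By Lemma \ref{green}(a),
$\eta^{N-2}H(\xi_0+\eta z,\xi_j)\to|z-\bar z_j|^{2-N}$ locally uniformly in $\{z_N>0\}$,
and so do the derivatives of these harmonic functions. Therefore
\[
\frac{a_0}{N-2}\,e_N=\frac{\ell_i}{(2t_i)^{N-1}}\,e_N
+\sum_{j\ne i}\ell_j\Big(\frac{z_j-z_i}{|z_j-z_i|^N}
-\frac{\bar z_j-z_i}{|\bar z_j-z_i|^N}\Big),\qquad i=1,\dots,k .
\]
The horizontal part says that a combination of the vectors $z_j'-z_i'$, $j\ne i$, with
positive coefficients vanishes. Choosing $i$ to maximize each coordinate in turn, we see
that all the $z_j'$ coincide. We may then assume $t_1<\dots<t_k$. In the vertical part, the
$j$-th bracket equals $(t_j-t_1)^{1-N}+(t_j+t_1)^{1-N}>t_j^{1-N}$ when $i=1$, and it is
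negative when $i=k$. These two equations give
\[
\ell_k\,t_k^{1-N}<\frac{a_0}{N-2}<\ell_k\,(2t_k)^{1-N},
\]
which is impossible.
\end{proof}

\end{document}
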